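\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand\eps{\varepsilon}
\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\CC{\mathbb C}
\newcommand\mm{\mathbf m}
\newcommand\XX{\mathbf X}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cO{\mathcal O}
\newcommand\cR{\mathcal R}
\newcommand\cY{\mathcal Y}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Frac}{Frac}

\title[Zeta functions over a free group algebra]
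{Characterization and degree of the\\ zeta functions over a free group algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kassel and Reutenauer, extending a theorem of Kontsevich, proved that the zeta function
of a matrix over the rational group algebra of a free group is algebraic.
We show that algebraicity characterizes these zeta functions: over the integers or over any field,
every algebraic power series with constant term~$1$ is the zeta function of a single
noncommutative Laurent polynomial in two variables.
We also find the optimal bound for the degree of the zeta function of a matrix
in terms of the number of times each generator and each inverse occurs in it.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Let $K$ be a commutative ring and $F$ the free group on $X_1,\ldots,X_n$.
We write a $d\times d$-matrix over the group algebra~$KF$ as
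\[
M=\sum_{g\in F}\,(M,g)\,g,\qquad (M,g)\in M_d(K),
\]
and we put $\tau(M)=(M,1)$. When $K$ contains~$\QQ$, the \emph{zeta function} of~$M$ is
\begin{equation}\label{def-P}
P_M=\exp\Bigl(\sum_{k\geq1}\Tr\tau(M^k)\,\frac{t^k}{k}\Bigr).
\end{equation}
An Euler product, recalled in Section~\ref{sec-det}, defines $P_M\in 1+tK[[t]]$ for every~$K$.

Kontsevich~\cite{Ko} showed that $P_M$ is algebraic when $d=1$, and Kassel and Reutenauer~\cite{KR}
proved this for all matrices over~$\QQ F$. Their argument starts from the algebraicity of~$P_M'/P_M$
(see~\cite{GB,Sa}) and concludes with a known case of the Grothendieck--Katz conjecture~\cite{An,Bo}.
It tells neither which algebraic series occur nor how large their degree can be.
We answer both questions.

\begin{theorem}\label{main}
Let $K$ be a field, the ring~$\ZZ$, or more generally an excellent normal domain, and let $n\geq2$.
For $f\in1+tK[[t]]$ the following conditions are equivalent:
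\begin{itemize}
\item[(i)] $f$ is algebraic over the field of fractions of~$K[t]$;
\item[(ii)] $f=P_M$ for some square matrix $M$ over~$KF$;
\item[(iii)] $f=P_a$ for some element $a\in KF$.
\end{itemize}
\end{theorem}

The theorem of~\cite{KR} is the implication (ii)$\Rightarrow$(i) for $K=\QQ$.
If algebraicity is understood in Sch\"utzenberger's sense, the equivalence holds over every
commutative ring (Corollary~\ref{all-rings}). The assumption $n\geq2$ is necessary
(Section~\ref{exa-rank1}).

To state the second result, let $K$ be a field and call $X_1^{\pm1},\ldots,X_n^{\pm1}$ the \emph{letters}.
Let $|g|_x$ be the number of occurrences of the letter~$x$ in the reduced word of $g\in F$.
The \emph{type} of~$M$ is the family $\mm=(m_x)$ of the $2n$ integers
\[
m_x=\sum_{g\in F}\,\rk(M,g)\,|g|_x ,
\]
and $r=\sum_x m_x$ is the \emph{length} of~$\mm$.
Thus $m_x$ is at most the number of times $x$ appears when the entries of~$M$ are written out.
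Let $N(\mm)$ be the integer given explicitly by Formula~\eqref{def-N} below.

\begin{theorem}\label{degree}
(1) Over any field~$K$, the zeta function of a matrix of type~$\mm$, of any size, is algebraic
of degree at most~$N(\mm)$ over~$K(t)$.

(2) For every~$\mm$ there is a matrix of type~$\mm$ with entries in~$\ZZ F$ whose zeta function
has degree exactly~$N(\mm)$ over~$\QQ(t)$.

(3) If $n=1$ and $\mm=(p,q)$, then $N(\mm)=\binom{p+q}{p}$.
If $n\geq2$, the maximum of~$N(\mm)$ over the types of length at most~$r$ lies between
$2^{\lfloor r/c\rfloor^2}$ and~$4^{r^2}$, where $c>0$ is an absolute constant.
\end{theorem}

Neither theorem uses the Grothendieck--Katz conjecture. Algebraicity comes instead from a formula
expressing $1/P_M$ as a critical value of a quotient of two determinants.
Its closest antecedent is the Floquet formula of Banks, Breuer, Garza-Vargas, Seelig and Simon~\cite{BB}
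for periodic Jacobi matrices on trees, which gives algebraicity for those operators.
Ours is a nonsymmetric block version of it, and is likewise proved by differentiation.
For $n=d=1$ a combinatorial proof of algebraicity was found by Reutenauer and Robado~\cite{RR},
and the binomial coefficient in~(3) is known from the enumeration of lattice excursions~\cite{Bm}.

Combining Theorem~\ref{main} with the arithmetic criterion used in~\cite{KR}, we can describe
all sequences of constant terms.

\begin{coro}\label{sequences}
Let $n\geq 2$ and let $(c_k)_{k\geq1}$ be a sequence of integers. There is $a\in\ZZ F$ with
$\tau(a^k)=c_k$ for all $k\geq1$ if and only if $\sum_k c_kt^k$ is algebraic and
$\sum_{j\mid k}\mu(k/j)\,c_j\equiv0\pmod k$ for all~$k$, where $\mu$ is the M\"obius function.
\end{coro}

The Lucas numbers and the numbers $2^k+1$ are examples. By a theorem of Bostan, Straub and
Yurkevich~\cite{BSY}, neither sequence arises from a Laurent polynomial in commuting variables.
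We deal only with free groups, and do not settle Stanley's question~\cite{St} of which groups
have only algebraic series of constant terms.

Section~\ref{sec-det} collects the rules for computing with zeta functions, and
Section~\ref{sec-crit} establishes the critical value formula.
In Section~\ref{sec-degree} we count critical points and prove Theorem~\ref{degree}.
In Section~\ref{sec-main} we realize a given algebraic series by a matrix and then
replace this matrix by a single element, which proves Theorem~\ref{main}.
Three examples make up Section~\ref{sec-exa}.

\section{A determinant}\label{sec-det}

\subsection{Definition and first properties}

In this section $K$ is any commutative ring. We extend $\tau$ to matrices over $KF[[t]]$
coefficientwise.

By a \emph{graph} we mean a directed multigraph on the vertices $1,\ldots,d$ in which each edge has
a label in~$F$ and a weight in~$tK[[t]]$, all but finitely many weights being divisible by any given
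power of~$t$. Labels and weights are multiplied along paths. The $(i,j)$-entry of the
\emph{adjacency matrix}~$B$ is the sum, over the edges from $i$ to~$j$, of the weight times the label.
Every $B\in tM_d(KF[[t]])$ is an adjacency matrix. Following \cite{Ko} and \cite[Sect.~2]{KR}, we set
\begin{equation}\label{euler}
\Det(1-B)=\prod_{\ell}\bigl(1-\mathrm{weight}(\ell)\bigr),
\end{equation}
where $\ell$ runs, up to rotation, over the nonempty closed paths with label~$1$ that are
not proper powers.

\begin{prop}\label{rules}
The product~\eqref{euler} depends only on~$B$. If $K\supset\QQ$, then
\begin{equation}\label{log}
\log\Det(1-B)=-\sum_{k\geq1}\frac{\Tr\tau(B^k)}{k}.
\end{equation}
The following hold over every~$K$, for square matrices $A,A'$ congruent to~$1$ modulo~$t$.

(1) $\Det(AA')=\Det(A)\Det(A')$.

(2) $\Det(1-tCC')=\Det(1-tC'C)$ for rectangular matrices $C,C'$ over~$KF[[t]]$.

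(3) If $A$ involves only nonnegative powers of one letter, then $\Det A=\det\tau(A)$.

(4) If $A$ is a polynomial in~$t$, then $\Det A=\Det(1-tM)$ for some matrix $M$ over~$KF$.
\end{prop}

\begin{proof}
A nonempty closed path with label~$1$ is a power of a unique closed path that is not a proper power,
and the latter has label~$1$ because $F$ has no torsion. Expanding the logarithm of~\eqref{euler}
therefore gives~\eqref{log}.

Every commutative ring is a quotient of a polynomial ring over~$\ZZ$, which embeds in a $\QQ$-algebra.
After lifting the data, we may thus use~\eqref{log} to prove (1)--(3) and to see that merging parallel edges
with the same label does not change~\eqref{euler}. The last fact shows that the product depends only on~$B$.
Since $\Tr\tau$ vanishes on commutators, \eqref{log} implies~(2) and shows that the logarithmic
derivative of $\Det A$ is $\Tr\tau(A^{-1}\,dA/dt)$, which implies~(1).
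Item~(3) holds because $\tau$ is multiplicative on the matrices in question.

For~(4), represent $1-A$ by a finite graph with weights of the form~$ct^k$. Replace each edge of
weight~$ct^k$ and label~$g$ by a path of $k$ edges with weights $ct,t,\ldots,t$ and labels $g,1,\ldots,1$.
This does not affect~\eqref{euler}.
\end{proof}

We define $P_M=\Det(1-tM)^{-1}$, in agreement with~\eqref{def-P}.
This series is compatible with homomorphisms of coefficient rings, and it does not change when $F$
is embedded in another free group.

\subsection{Free products}

Suppose that $F=F'*F''$. The factorization used in the next proof goes back to Haagerup's
treatment of the $R$-transform~\cite{Ha}.

\begin{prop}\label{free}
(1) Let $B'\in tM_d(KF'[[t]])$ and $B''\in M_d(KF''[[t]])$ satisfy $\tau(B')=\tau(B'')=0$.
Then $\Det(1-B'B'')=1$.

(2) Let $u\in1+tKF'[[t]]$ and $v\in1+tKF''[[t]]$ satisfy $\tau(u^{-1})=\tau(v^{-1})=\gamma^{-1}$. Then
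\[
\Det(u+v-\gamma)=\gamma^{-1}\Det(u)\Det(v).
\]
\end{prop}

\begin{proof}
Each group element occurring in~$B'B''$ has the form $g'g''$ with $g'\in F'-\{1\}$ and $g''\in F''-\{1\}$.
No nonempty product of such elements is~$1$, so \eqref{euler} is an empty product. This proves~(1).
Item~(2) follows from~(1) and the identity
\[
\gamma\,(u+v-\gamma)=u\,\bigl(1-(\gamma u^{-1}-1)(\gamma v^{-1}-1)\bigr)\,v .\qedhere
\]
\end{proof}

\section{The zeta function as a critical value}\label{sec-crit}

\subsection{The generic series}

Fix a type~$\mm$ of length~$r$, and write $\bar x$ for the inverse of a letter~$x$.
Let $\Omega$ be the disjoint union of sets~$\Omega_x$ of cardinality~$m_x$, and let
$S=(S_{ab})_{a,b\in\Omega}$ be a matrix of commuting indeterminates.
Let $e_x$ be the diagonal projector onto the coordinates in~$\Omega_x$ and put $\XX=\sum_x x\,e_x$.
The coefficient of~$t^k$ in $\Det(1-t\XX S)$ is homogeneous of degree~$k$ in~$S$.
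Setting $t=1$, we obtain
\begin{equation}\label{def-Delta}
\Delta(S)=\prod\,(1-S_{a_1a_2}S_{a_2a_3}\cdots S_{a_ka_1})\in\ZZ[[S]].
\end{equation}
The product is over the cyclic sequences $(a_1,\ldots,a_k)$ in~$\Omega$ that are not proper powers
and whose associated letters have product~$1$.

Let $\cY$ be the space of matrices~$Y$ such that $Y=\sum_xY_x$, where $Y_x=e_xYe_{\bar x}$.
On the part of~$\cY$ where both determinants are invertible, consider the function
\[
\Phi_S(Y)=\frac{\det(1-SY)}{\det(1-Y)}.
\]
Put $H=(1-SY)^{-1}S$. The differential of $\log\Phi_S$ is $\Tr\bigl(((1-Y)^{-1}-H)\,dY\bigr)$, and
$e_x(1-Y)^{-1}e_{\bar x}=(1-Y_xY_{\bar x})^{-1}Y_x$. Hence $Y$ is a critical point if and only if
\begin{equation}\label{critical}
(1-Y_xY_{\bar x})\,e_xHe_{\bar x}=Y_x\quad\text{for every letter } x .
\end{equation}

\begin{prop}\label{formula}
The function $\Phi_S$ has a critical point~$Y^\circ$, with entries in~$\ZZ[[S]]$ and without constant term,
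such that $\Delta=\Phi_S(Y^\circ)$. Moreover,
\begin{equation}\label{gradient}
d\log\Delta=-\Tr(G\,dS),\quad\text{where}\quad G=Y^\circ(1-SY^\circ)^{-1}.
\end{equation}
\end{prop}

\begin{proof}
We use the classical decomposition of the words representing~$1$ in a free group~\cite{CS}.
Call such a word \emph{prime} if it is nonempty and no proper nonempty prefix represents~$1$.
For a word $w=x_1\cdots x_k$ put $\sigma(w)=e_{x_1}Se_{x_2}S\cdots Se_{x_k}$, and let
$Y=Y^\circ$ be the sum of~$\sigma(w)$ over all prime words.

A prime word is a closed path in the Cayley tree that meets the origin only at its ends.
Those beginning with~$x$ are therefore, in a unique way, the words $xw_1\cdots w_j\bar x$, where $j\geq0$
and the~$w_i$ are prime and do not begin with~$\bar x$. Thus $Y\in\cY$ and
\[
Y_x=e_xH^xe_{\bar x},\quad\text{where}\quad H^x=\bigl(1-S(Y-Y_{\bar x})\bigr)^{-1}S .
\]
From $(1-SY)H=S$ we get $H=H^x+H^xY_{\bar x}H$. Multiplying by~$e_x$ on the left and
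by~$e_{\bar x}$ on the right gives~\eqref{critical}.

Every nonempty word representing~$1$ factors uniquely into prime words, so
\[
\sum_{k\geq1}\tau\bigl((\XX S)^{k-1}\XX\bigr)=Y+YSY+YSYSY+\cdots=G .
\]
Differentiating~\eqref{log} now gives~\eqref{gradient}.
Since $Y$ is critical, the total differential of $\log\Phi_S(Y)$ with respect to~$S$ can be computed
with $Y$ held fixed, and it also equals $-\Tr(G\,dS)$.
Both $\Delta$ and $\Phi_S(Y)$ have constant term~$1$, so they are equal.
\end{proof}

\subsection{Specialization}

Let $K$ be a field and $M$ a matrix of type~$\mm$. Splitting each~$(M,g)$, $g\neq1$, into matrices of
rank one, we write
\[
M=\tau(M)+\alpha\,\diag(g_1,\ldots,g_s)\,\beta ,
\]
where $\alpha,\beta$ are matrices over~$K$ and the nonempty reduced words $g_1,\ldots,g_s$ contain
altogether $m_x$ occurrences of each letter~$x$. Identify $\Omega$ with the set of positions in these
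words, and put $T=t\beta(1-t\tau(M))^{-1}\alpha$.

Call $(a,b)$ an \emph{inner pair} if $b$ immediately follows~$a$ in one of the words.
Let $S_M$ be the matrix whose $(a,b)$-entry is $1$ for an inner pair, is $T_{kl}$ if $a$ is the last position
of~$g_k$ and $b$ the first position of~$g_l$, and is $0$ otherwise.
A path in~$\Omega$ cannot use $r$ inner pairs in succession. Hence $\Delta$ lies in the subring
\begin{equation}\label{subring}
\ZZ\bigl[S_{ab}:(a,b)\text{ inner}\bigr]\,\bigl[\bigl[S_{ab}:(a,b)\text{ not inner}\bigr]\bigr]
\end{equation}
of $\ZZ[[S]]$, and $\Delta(S_M)\in K[[t]]$ is well defined.

\begin{prop}\label{special}
We have $P_M^{-1}=\det(1-t\tau(M))\,\Delta(S_M)$.
If $\Delta$ is algebraic of degree~$N$ over~$\QQ(S)$, then $P_M$ has degree at most~$N$ over~$K(t)$.
\end{prop}

\begin{proof}
By Proposition~\ref{rules},
\[
\Det(1-tM)=\det(1-t\tau(M))\,\Det\bigl(1-\diag(g_1,\ldots,g_s)\,T\bigr).
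\]
The Euler product of the last term agrees factor by factor with~\eqref{def-Delta} evaluated at~$S_M$.

Let $\sum_{j=0}^Np_j(S)\Delta^j=0$, with $p_j\in\ZZ[S]$ and no prime number dividing all the~$p_j$.
Take a new indeterminate~$\eps$ and a matrix~$S'$ of new indeterminates.
The substitution $S\mapsto S_M+\eps S'$ is a homomorphism from the ring~\eqref{subring} to $K[S'][[t,\eps]]$.
The images of the~$p_j$ lie in $K(t)[S',\eps]$ and are not all zero.
Let $\eps^e$ be the lowest power of~$\eps$ occurring in them.
Taking the coefficient of~$\eps^e$ in our relation, and then that of a suitable monomial in~$S'$,
we get a nontrivial equation of degree at most~$N$ for $\Delta(S_M)$ over~$K(t)$.
\end{proof}

\section{Proof of Theorem~\ref{degree}}\label{sec-degree}

\subsection{The integers $N(\mm)$}

For $k\geq 0$ define the symmetric power series
\begin{equation}\label{def-psi}
\psi(z_1,\ldots,z_k)=\sum_{\sigma\in\mathfrak S_k}\sigma\Biggl(\,
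\prod_{a=1}^k\frac{z_a^{k-a}}{(1+z_a)^{k-a+1}}\prod_{a<b}\frac{1+z_a-z_b}{z_a-z_b}\Biggr),
\end{equation}
where $\sigma$ permutes the variables; the poles along $z_a=z_b$ cancel in the sum.
Series of this kind occur as characteristic classes of degeneracy loci~\cite{FR}.

Take one variable~$z_a$ for each $a\in\Omega$. Let $z^{(0)}$ be the family of all of them and, for
$1\leq i\leq n$, let $z^{(i)}$ consist of those attached to $X_i$ or~$X_i^{-1}$.
Put $r_x=m_x+m_{\bar x}$. Writing $\mathrm{CT}$ for the constant term of a Laurent series at the origin, we set
\begin{equation}\label{def-N}
N(\mm)=\mathrm{CT}\ \prod_{i=0}^n\psi(z^{(i)})\,\prod_x\Biggl(\frac1{m_x!}
\prod_{a\in\Omega_x}\frac{(1+z_a)^{r_x}}{z_a^{\,r_x-1}}
\prod_{\substack{a,b\in\Omega_x\\ a\neq b}}\frac{z_a-z_b}{1+z_a-z_b}\Biggr).
\end{equation}

We need three standard facts of complex algebraic geometry.

\begin{itemize}
\item[(a)] If a vector bundle on a smooth variety is generated by a finite-dimensional space of sections,
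a general member of this space vanishes transversally.

\item[(b)] Let $E_\bullet$ be the tautological flag on the bundle of complete flags of a vector bundle~$E$,
and $y_a=c_1((E_a/E_{a-1})^*)$. The relative tangent bundle has Chern roots $y_a-y_b$ for $a<b$.
The push-forward of a class~$h(y)$ is $\sum_\sigma\sigma\bigl(h(z)/\prod_{a<b}(z_a-z_b)\bigr)$,
where the~$z_a$ are the Chern roots of~$E^*$.

\item[(c)] If $z_1,\ldots,z_m$ are the Chern roots of the dual tautological bundle on $\Gr(m,\CC^k)$,
the tangent bundle has total Chern class $\prod_a(1+z_a)^k/\prod_{a\neq b}(1+z_a-z_b)$, and for symmetric~$h$,
\[
\int h(z)=\frac1{m!}\,\mathrm{CT}\ h(z)\prod_az_a^{1-k}\prod_{a\neq b}(z_a-z_b).
\]
\end{itemize}

\subsection{Counting critical points}

We count critical points as zeros of a logarithmic form, as is done for maximum likelihood degrees
in~\cite{CH}.

\begin{prop}\label{count}
The variety $\cC$ of complex pairs $(S,Y)$ such that $Y$ is a critical point of~$\Phi_S$ is irreducible
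of dimension~$r^2$. For general~$S$ there are exactly $N(\mm)$ critical points.
\end{prop}

\begin{proof}
(i) \emph{A compactification.}
Let $V_x=\CC^{\Omega_x}$, $V=\bigoplus_xV_x$ and $W=V\oplus V$.
Then $W=\bigoplus_xW_x$, where $W_x=\{(v,v'):v\in V_x,\ v'\in V_{\bar x}\}$. The variety
\[
\cG=\prod_x\Gr(m_x,W_x)
\]
has even dimension $D=\sum_xm_xm_{\bar x}$. We identify its points~$(\Gamma_x)$ with the
subspaces $\Gamma=\bigoplus_x\Gamma_x$ of~$W$. Taking graphs embeds $\cY$ in~$\cG$ as a dense open set.

For $1\leq i\leq n$ let $V^i$, $W^i$, $\Gamma^i$ be the sums of the two summands indexed by~$X_i^{\pm1}$,
and put $V^0=V$, $W^0=W$, $\Gamma^0=\Gamma$. Let $k_i=\dim V^i=\dim\Gamma^i$.
Given a family~$\phi$ of linear maps $\phi_i:W^i\to V^i$, $0\leq i\leq n$, put
$\phi_*=\phi_1\oplus\cdots\oplus\phi_n$. Let $U_\phi\subset\cG$ be the open set where $\phi_0|_\Gamma$
and $\phi_*|_\Gamma$ are invertible, and define on it
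\[
\Phi_\phi(\Gamma)=\det\bigl(\phi_0|_\Gamma\circ(\phi_*|_\Gamma)^{-1}\bigr).
\]
Call $\phi_*$ \emph{standard} if $\phi_*(v,v')=v-v'$. A general~$\phi_0$ can be written uniquely as
$(v,v')\mapsto\alpha(v-Sv')$ with $\alpha\in\GL(V)$. For standard~$\phi_*$, the restriction
of~$\Phi_\phi$ to~$\cY$ is then $\det(\alpha)\,\Phi_S$.

(ii) \emph{Irreducibility.}
Let $\phi_*$ be standard and $\Gamma\in U_\phi$. Set
\[
\pi=(\phi_0|_\Gamma)^{-1}\phi_0-(\phi_*|_\Gamma)^{-1}\phi_*\in\Hom(W/\Gamma,\Gamma).
\]
For fixed~$\Gamma$, choosing $\phi_0$ amounts to choosing freely the isomorphism~$\phi_0|_\Gamma$
and the map~$\pi$. The derivative of $\log\Phi_\phi$ along a tangent vector
$\xi\in\bigoplus_x\Hom(\Gamma_x,W_x/\Gamma_x)$ is $\Tr(\pi\xi)$.
Being critical thus imposes $D$ independent linear conditions on~$\pi$.
The scheme~$\cC'$ of critical pairs $(\phi_0,\Gamma)$ is therefore a $\GL(V)$-bundle over a vector bundle of
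rank $r^2-D$ over a dense open subset of~$\cG$. It is smooth and irreducible of dimension~$2r^2$.

The product $\GL(V)\times\cC$ is open in~$\cC'$, and it is nonempty since $(0,0)\in\cC$.
This proves the first assertion. As $\phi_0$ varies in a space of dimension~$2r^2$, it also follows
that for general~$\phi_0$ the critical scheme of~$\Phi_\phi$ is finite, reduced and contained in~$\cY$.

(iii) \emph{A normal crossing model.}
Fix a complete flag~$V^i_\bullet$ in each~$V^i$. Let $\cF$ be the fibre product over~$\cG$ of the bundles
of complete flags~$\Gamma^i_\bullet$ in~$\Gamma^i$, for $0\leq i\leq n$. Define $Z\subset\cF$ by
\[
\phi_i(\Gamma^i_a)\subset V^i_a\qquad(0\leq i\leq n,\ 1\leq a\leq k_i),
\]
and $Z_{i,a}\subset Z$ by the vanishing of the induced map of lines
$\Gamma^i_a/\Gamma^i_{a-1}\to V^i_a/V^i_{a-1}$.
The variety~$Z$, and each intersection of some of the~$Z_{i,a}$, is the zero locus of the image of~$\phi$
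in a quotient of the bundle $\bigoplus_i\Hom(\Gamma^i,V^i)$. The sections~$\phi$ generate this bundle.
By~(a), for general~$\phi$ the variety~$Z$ is smooth of pure dimension~$D$ and $\partial Z=\sum Z_{i,a}$ is a reduced
divisor with simple normal crossings.

A general~$\phi_*$ is injective on each~$W_x$, so the group $\prod_x\GL(W_x)$ carries it to the standard one.
The same transversality therefore holds for standard~$\phi_*$ and general~$\phi_0$, as we now assume.

On~$Z$ the determinant of~$\phi_i|_{\Gamma^i}$ is the product of the above maps of lines.
Where it is nonzero, $\Gamma^i_\bullet$ is the inverse image of~$V^i_\bullet$.
Hence $Z-\partial Z$ is isomorphic to~$U_\phi$, and $\Phi_\phi$ has a simple zero along each~$Z_{0,a}$
and a simple pole along each~$Z_{i,a}$ with $i\geq1$.
The section $d\log\Phi_\phi$ of $\Omega^1_Z(\log\partial Z)$ has residues~$\pm1$, so it vanishes nowhere
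on~$\partial Z$. Since $D$ is even, (ii) shows that the number of critical points is
\begin{equation}\label{chern}
\int_Zc\bigl(T_Z(-\log\partial Z)\bigr)=\int_Z\frac{c(T_Z)}{\prod_{i,a}(1+[Z_{i,a}])}.
\end{equation}

(iv) \emph{Evaluation.}
Put $y_{i,a}=c_1((\Gamma^i_a/\Gamma^i_{a-1})^*)$. This is the class of~$Z_{i,a}$ on~$Z$, and the normal bundle
of~$Z$ in~$\cF$ has Chern roots~$y_{i,a}$ with multiplicities $k_i-a$. Thus \eqref{chern} equals
\[
\int_{\cF}c(T_{\cG})\prod_{i=0}^n\Biggl(\,\prod_{a}\frac{y_{i,a}^{\,k_i-a}}{(1+y_{i,a})^{k_i-a+1}}
\prod_{a<b}(1+y_{i,a}-y_{i,b})\Biggr).
\]
By~(b) this is $\int_{\cG}c(T_\cG)\prod_i\psi(z^{(i)})$, where the $z_a$ with $a\in\Omega_x$ are the Chern roots
of~$\Gamma_x^*$. By~(c) the latter integral is~$N(\mm)$.
\end{proof}

\begin{coro}\label{generic}
The series $\Delta$ is algebraic of degree exactly $N(\mm)$ over~$\QQ(S)$.
\end{coro}

\begin{proof}
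By Proposition~\ref{formula}, $(S,Y^\circ)$ is a point of~$\cC$ with values in the field of fractions
of~$\CC[[S]]$. It has $r^2$ algebraically independent coordinates, so it is a generic point.
Hence $\CC(S,Y^\circ)$ has degree~$N(\mm)$ over~$\CC(S)$, and it contains $\Delta=\Phi_S(Y^\circ)$.

The finite extension $\CC(S,\Delta)$ of~$\CC(S)$ is stable under the partial derivatives.
By~\eqref{gradient} it contains the entries of~$G$, hence those of $Y^\circ=(1+GS)^{-1}G$.
So $\Delta$ has degree~$N(\mm)$ over~$\CC(S)$. Since its coefficients are rational,
its degree over~$\QQ(S)$ is the same.
\end{proof}

Item~(1) of Theorem~\ref{degree} follows from Corollary~\ref{generic} and Proposition~\ref{special}.

For Item~(2), take $M=C+\XX$ with $C$ a scalar $r\times r$-matrix. It has type~$\mm$, and
$P_M^{-1}=\det(1-tC)\,\Delta(S)$ with $S=t(1-tC)^{-1}$.
If the entries of~$C$ are indeterminates, then $\QQ(C,t)=\QQ(S,t)$, so the minimal polynomial of~$\Delta$
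remains irreducible over~$\QQ(C,t)$. By Hilbert's irreducibility theorem, there is $C\in M_r(\ZZ)$ at which
it specializes to an irreducible polynomial of degree~$N(\mm)$ over~$\QQ(t)$. For this~$C$, the series $P_M$
has degree~$N(\mm)$.

\subsection{The size of $N(\mm)$}

It remains to prove Item~(3).

Let $n=1$. By the logarithmic Gauss--Bonnet formula, \eqref{chern} is the Euler characteristic of~$U_\phi$.
Identify both spaces~$W_x$ with~$V$ through~$\phi_*$. Then $U_\phi$ consists of the pairs of subspaces
$(\Gamma',\Gamma'')$ of dimensions $p,q$ such that $\Gamma'\oplus\Gamma''=V=\Gamma'\oplus T\Gamma''$,
for a general $T\in\GL(V)$. The torus centralizing~$T$ acts on~$U_\phi$, and its fixed points are the
$\binom{p+q}p$ pairs of complementary sums of eigenlines. This number is therefore the Euler characteristic.

For any~$n$ and general~$S$, the critical points give isolated solutions $(Y,H)$ of the $r^2$ quadratic
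equations $H=S+SYH$ together with the $D\leq r^2/2$ cubic equations~\eqref{critical}.
B\'ezout's theorem yields $N(\mm)\leq2^{r^2}3^{D}\leq4^{r^2}$.

For the lower bound, recall that a system of noncommutative polynomial equations $\xi_j=p_j$ over an
alphabet is \emph{proper} if no~$p_j$ contains a constant term or a monomial~$\xi_l$.
It then has a unique solution in series without constant term.
By a theorem of Jacob~\cite{Ja} (see \cite[Th.~3.3]{KR}), for each component~$\eta$ of the solution there are
a representation~$\mu$ of the free monoid by matrices over a free group algebra, indices $i_0,j_0$ and a group
element~$g_0$ such that the coefficient of each word~$w$ in~$\eta$ is $(\mu(w)_{i_0j_0},g_0)$.
When $n\geq2$, we may take the free group to be~$F$. We apply this, once and for all, to the system
\begin{equation}\label{system}
\xi_j=a_j+\sum_lb_{jl}\,\xi_l+\sum_h\xi_h\,c_{jh}+\sum_{h,l}\xi_h\,d_{jhl}\,\xi_l,
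\qquad \eta=\sum_jf_j\,\xi_j,
\end{equation}
where $1\leq j\leq10$, $1\leq l\leq5<h\leq10$, and the alphabet consists of the coefficients
$a_j,b_{jl},c_{jh},d_{jhl},f_j$.

Replace each element~$\alpha$ of the alphabet by a $q\times q$-matrix~$C_\alpha$ of indeterminates,
and let $K$ be the field they generate over~$\CC$.
The first ten equations can be solved for the~$a_j$, so they define an irreducible variety
in the space of coefficients and unknowns. As in Corollary~\ref{generic}, the entries of the formal
solutions~$\xi_j$ generate an extension of~$K$ whose degree is the number~$\nu$ of solutions for general
complex coefficients. Their generic linear combination $\Tr\eta$ has degree~$\nu$ as well.

These ten equations say that ten general bilinear forms on~$\CC^{6q}$ vanish on the pair formed by the row space of
$(1,\xi_6,\ldots,\xi_{10})$ and the column space of the block column with blocks $1,\xi_1,\ldots,\xi_5$.
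By~(a) and a dimension count, all zeros in $\Gr(q,\CC^{6q})^2$ are simple and lie in this affine chart.
So $\nu$ is the integral of the top Chern class $\prod_{a,b}(y_a+z_b)^{10}$, where $y$ and $z$ are the Chern roots
of the two dual tautological bundles. By~(c),
\[
\nu=\iint\prod_{a,b=1}^q|y_a+z_b|^{10}\,d\lambda(y)\,d\lambda(z),
\]
where $\lambda$ is the probability measure on the torus $|z_1|=\cdots=|z_q|=1$ with density
$\frac1{q!}\prod_{a<b}|z_a-z_b|^2$.

Consider the part of the torus where all arguments lie in $[-\pi/4,\pi/4]$.
The substitution $z_a\mapsto z_a^4$ and the inequality $|z_a^4-z_b^4|\leq4|z_a-z_b|$ show that its
measure is at least $4^{-q}4^{-q(q-1)}=4^{-q^2}$. If $y$ and $z$ both lie in it, then $|y_a+z_b|^2\geq2$. Hence
\[
\nu\geq2^{5q^2}\,4^{-2q^2}=2^{q^2}.
\]

Now let $E_{j_0i_0}$ be a matrix unit and consider, over the field~$K(\eps)$, the matrix
\[
M=\sum_\alpha\mu(\alpha)\otimes C_\alpha+\eps\,g_0^{-1}E_{j_0i_0}\otimes1 .
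\]
Its size is a fixed multiple of~$q$ and its support lies in a fixed finite subset of the subgroup generated
by $X_1,X_2$. Its type~$\mm$ therefore has length at most~$cq$ for an absolute constant~$c$.
The series $\partial_\eps\log P_M\in K[\eps][[t]]$ belongs to $K(\eps,t,P_M)$, so it has degree at most~$N(\mm)$.
Setting $\eps=0$ in an equation for it with coprime polynomial coefficients, we see that its value
at $\eps=0$ has degree at most~$N(\mm)$ over~$K(t)$.
By~\eqref{log}, this value is $t\Tr\eta$, with $\eta$ evaluated at the matrices~$tC_\alpha$; it has degree~$\nu$.
Thus $N(\mm)\geq2^{q^2}$, and Theorem~\ref{degree} is proved.

\section{Proof of Theorem~\ref{main}}\label{sec-main}

The implication (iii)$\Rightarrow$(ii) is trivial, and (ii)$\Rightarrow$(i) follows from
Theorem~\ref{degree}\,(1) over the field of fractions of~$K$.
We prove (i)$\Rightarrow$(ii) and (ii)$\Rightarrow$(iii) in turn.

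\subsection{From an algebraic series to a matrix}

Let $K$ be an excellent normal domain, and let $\cR\subset K[X][[t]]$ be the localization of~$K[t,X]$
at $1+tK[t,X]$. For $h\in K[X][[t]]$, we write $h'$ for the derivative with respect to~$X$ and $h(y)$ for
the value at $X=y$.

We first express an algebraic series through a simple root of a polynomial, in the spirit of
Furstenberg~\cite{Fu} and of Denef and Lipshitz~\cite{DL}. We use the following facts from
\cite[7.8.3]{EGA}. Fields and~$\ZZ$ are excellent, and so are finitely generated algebras over excellent rings.
The integral closure of an excellent domain in a finite extension of its field of fractions is finite over it.
The completion of an excellent normal ring along an ideal is normal.

\begin{lemma}\label{etale}
Let $f\in K[[t]]$ be algebraic. There are $E\in X+tK[t,X]$, a root $y\in tK[[t]]$ of~$E$,
and $h\in\cR$ such that $f=h(y)$.
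\end{lemma}

\begin{proof}
Put $A=K[t]$ and $\hat A=K[[t]]$; both are normal domains. Let $L=(\Frac A)(f)$, of degree~$k$ over~$\Frac A$,
and let $B\subset\hat A$ be the integral closure of~$A$ in~$L$.
Its $t$-adic completion $\hat B=B\otimes_A\hat A$ is normal. It is thus a finite product of domains,
each finite and torsion-free over~$\hat A$.
The inclusion of~$B$ in~$\hat A$ induces a retraction $\hat B\to\hat A$, which factors through one of these domains.
Its kernel in that domain meets $\hat A$ trivially, so it is zero by integrality.
Hence $\hat B=\hat A\times C$ for some ring~$C$, the retraction being the first projection.

Choose $b\in B$ congruent to $(0,1)$ modulo~$t^2\hat B$; then $b\in t^2\hat A$.
Let $\chi\in A[X]$ be the characteristic polynomial of~$b$ acting on~$L$.
Over~$\Frac\hat A$, it is the product of $X-b$ and the characteristic polynomial of an element
$1+t^2c$ with $c\in C$. As $\hat A$ is normal, the characteristic polynomial of~$c$ lies in~$\hat A[X]$. Therefore
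\[
\chi\equiv X(X-1)^{k-1}\pmod{t^2}.
\]
Put $E=(-1)^{k-1}\chi(tX)/t$ and $y=b/t$. These have the required form.
Moreover $b$ is a simple root of~$\chi$, so $y$ generates~$L$.

The ring $\cO=\{h(y):h\in\cR\}\subset\hat A$ is Noetherian, its Jacobson radical contains~$t$, and its field of
fractions is~$L$. The equation $E(y)=0$ gives $y\in t\cO$, so $\cO=K\oplus t\cO$.
It follows that $\hat A$ is the $t$-adic completion of~$\cO$, hence is faithfully flat over~$\cO$.
Consequently $L\cap\hat A=\cO$, and $f\in\cO$.
\end{proof}

\begin{prop}\label{matrix}
Let $n\geq2$. Every algebraic series $f\in1+tK[[t]]$ is the zeta function of a matrix over~$KF$.
\end{prop}

\begin{proof}
Let $\cD$ be the set of series $\Det A$, where $A\in1+tKF[t]$. By Proposition~\ref{rules},
$\cD$ is closed under multiplication and contains $1+tK[t]$, and it suffices to show that $1/f\in\cD$.

For $y\in tK[[t]]$ and $U\in1+tK[X][[t]]$, the element $u=(1-yX_i^{-1})\,U(X_i)$ satisfies
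\begin{equation}\label{one-root}
\Det u=U(0)\quad\text{and}\quad\tau(u^{-1})=1/U(y).
\end{equation}
The first equality follows from Proposition~\ref{rules}\,(1) and~(3), and the second from expanding
$(1-yX_i^{-1})^{-1}$ as a geometric series.

(i) \emph{Rational series.}
Let $s\in tK[t]$. Apply Proposition~\ref{free}\,(2) to the elements $(1-sX_i^{-1})(1-sX_i)$, $i=1,2$,
with $\gamma=1-s^2$. We obtain
\begin{equation}\label{ihara}
\Det\bigl(1+3s^2-s(X_1+X_1^{-1}+X_2+X_2^{-1})\bigr)=\frac1{1-s^2},
\end{equation}
which is Ihara's formula for the $4$-regular tree (compare~\cite{Ba}).
Multiplying by $1+s$ gives $1/(1-s)\in\cD$. So $\cD$ contains the group~$\cD_0$ generated by $1+tK[t]$.

(ii) \emph{The general case.}
Take $E$ and $y$ as in Lemma~\ref{etale}, and write $E=(X-y)\,U$.
Then $U\in K[t,y][X]$ is congruent to~$1$ modulo~$t$, and $U(y)=E'(y)$. Put
\[
\gamma=f\,U(0)^2 .
\]
We have $\gamma=g(y)$ for some $g\in\cR$. Replacing $g$ by~$g(X-E)$, we may assume $g\in1+t\cR$.
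Define two elements of $1+tK[X][[t]]$ by
\[
U_1=X\,\frac{\gamma-g}{X-y}+\frac{U\,(Xg)'}{E'}\qquad\text{and}\qquad U_2=\frac{U\,g}{E'}.
\]
Then
\[
U_1(y)=-yg'(y)+\bigl(g(y)+yg'(y)\bigr)=\gamma=U_2(y),
\]
and $U_1(0)=U_2(0)=\kappa\,U(0)$, where $\kappa=g(0)/E'(0)\in\cD_0$.
Let $u_i=(1-yX_i^{-1})\,U_i(X_i)$. By~\eqref{one-root} and Proposition~\ref{free}\,(2),
\[
\Det(u_1+u_2-\gamma)=\frac{\kappa^2\,U(0)^2}{\gamma}=\frac{\kappa^2}{f}.
\]

The point of this choice is that the irrational coefficients cancel:
we have $u_1+u_2-\gamma=h_1(X_1)+h_2(X_2)$, where
\[
h_1=\frac{E\,(Xg)'}{XE'}-g\qquad\text{and}\qquad h_2=\frac{E\,g}{XE'}
\]
belong to~$X^{-1}\cR$. Choose $Q\in1+tK[t,X]$ such that $Qh_1$ and $Qh_2$ lie in $K[t,X,X^{-1}]$. Then
\[
Q(X_1)\,\bigl(h_1(X_1)+h_2(X_2)\bigr)\,Q(X_2)
\]
belongs to $1+tKF[t]$ and has determinant $(\kappa\,Q(0))^2/f$.
Since $\kappa\,Q(0)\in\cD_0$, Step~(i) gives $1/f\in\cD$.
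\end{proof}

\subsection{From a matrix to a single element}

Now $K$ is an arbitrary commutative ring.

\begin{lemma}\label{null}
In the group algebra of the free group on $A,B$, let
\[
z=-(A+B+B^{-1}A^{-1}B)\quad\text{and}\quad p=1+B^{-1}+(AB)^{-1}.
\]
For every $\rho\in tK[[t]]$,
\[
\Det(1-\rho z)=1,\qquad\tau\bigl((1-\rho z)^{-1}\bigr)=1,\qquad
\tau\bigl(p\,(1-\rho z)^{-1}\bigr)=\frac1{1+\rho}.
\]
\end{lemma}

\begin{proof}
Put $C=B^{-1}A^{-1}B$. The elements $C$, $A$, $BAB^{-1}$ freely generate a subgroup.
Consider words in $A,B,C$ without inverses. In such a word, the number of occurrences of~$B$ equals the
exponent sum of~$B$ in the group element it represents.

A word representing~$1$ thus involves only $A$ and~$C$, and so it is empty. This proves the first two equalities.

A word representing $A^eB$, with $e\in\{0,1\}$, has the form $w_1(A,C)\,B\,w_2(A,C)$, where
\[
w_1(A,C)\,w_2(BAB^{-1},A^{-1})=A^e .
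\]
Comparing exponent sums in the above free subgroup, we find that $C$ does not occur in~$w_1$ and that
$A$ does not occur in~$w_2$. The words in question are therefore the $A^{j+e}BC^j$ with $j\geq0$.
Hence for each $k\geq0$ exactly one word of length~$k$ represents one of $1$, $B$, $AB$.
This means that $\tau(pz^k)=(-1)^k$, which is the third equality.
\end{proof}

\begin{prop}\label{scalar}
Let $n\geq2$. For every $M\in M_d(KF)$ there is $a\in KF$ with $P_a=P_M$.
\end{prop}

\begin{proof}
Every finitely generated free group embeds in~$F$, so we may adjoin new generators at will.
Put $H(M)=(1-tM)^{-1}tM$.

(i) \emph{Moving the trace into one entry.}
Conjugating $M$ by a diagonal matrix of distinct new generators preserves~$P_M$ and replaces $\tau(H(M))$
by its diagonal part. We may therefore assume that $\tau(H(M))=\diag(\rho_1,\ldots,\rho_d)$.
Define a $(d+1)\times d$-matrix~$\alpha$ and a $d\times(d+1)$-matrix~$\beta$ by
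\[
\alpha_{0k}=\beta_{k0}=1,\qquad\alpha_{jk}=\delta_{jk},\qquad\beta_{kj}=\delta_{jk}-1\qquad(1\leq j,k\leq d).
\]
Then $\beta\alpha=1$. Hence $\alpha M\beta$ has the same zeta function as~$M$, and
$H(\alpha M\beta)=\alpha H(M)\beta$. The diagonal of $\alpha\,\tau(H(M))\,\beta$ is $(\rho,0,\ldots,0)$, where
$\rho=\rho_1+\cdots+\rho_d$. After one more diagonal conjugation, we may thus assume that $M$ is indexed
by $0,\ldots,d$ and that $H=H(M)$ satisfies
\[
\tau(H)=\rho\,\Pi,\quad\text{where}\quad\Pi=\diag(1,0,\ldots,0).
\]

(ii) \emph{Replacing the identity matrix by a matrix of rank one.}
Adjoin further generators $A,B,T_1,\ldots,T_d$, and let $z$ and $p$ be as in Lemma~\ref{null}.
Define a column~$v$ and a row~$w$ by
\[
v_0=1+z,\qquad w_0=1,\qquad v_j=T_j\,p,\qquad w_j=T_j^{-1}\qquad(1\leq j\leq d).
\]
We claim that $a=wMv$ has the required property. By Proposition~\ref{rules}\,(2),
$\Det(1-ta)=\Det(1-tMvw)$. With $Q=vw-1$ and $R=Q\,(1-\rho\Pi Q)^{-1}$, we have
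\begin{equation}\label{three}
1-tMvw=(1-tM)\,\bigl(1-(H-\rho\Pi)R\bigr)\,(1-\rho\Pi Q).
\end{equation}
Since $Q_{00}=z$, the last factor has determinant $\Det(1-\rho z)=1$.

The entries of~$R$ are
\[
R_{jk}=Q_{jk}+\rho\,Q_{j0}\,(1-\rho z)^{-1}Q_{0k}.
\]
If $j\neq k$, then $R_{jk}$ is homogeneous of degree~$1$ in~$T_j$ when $j\neq0$, and of degree~$-1$ in~$T_k$
when $j=0$. In both cases $\tau(R_{jk})=0$. On the diagonal,
\[
R_{00}=z\,(1-\rho z)^{-1}\quad\text{and}\quad
R_{jj}=(1+\rho)\,T_j\,p\,(1-\rho z)^{-1}\,T_j^{-1}-1\quad(j\geq1).
\]
Lemma~\ref{null} and its proof show that $\tau$ vanishes on these entries too.

Thus $\tau(R)=0=\tau(H-\rho\Pi)$, and the two matrices involve disjoint sets of generators.
By Proposition~\ref{free}\,(1), the middle factor of~\eqref{three} has determinant~$1$.
Hence $\Det(1-ta)=\Det(1-tM)$.
\end{proof}

Propositions \ref{matrix} and~\ref{scalar} complete the proof of Theorem~\ref{main}.

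\subsection{Two consequences}

Say that a series in~$K[[t]]$ is \emph{algebraic in Sch\"utzenberger's sense} if it differs by a constant from a
component of the solution of a proper system over the alphabet~$\{t\}$.
Over a domain, such a series is algebraic in the usual sense (see \cite[Th.~3.2\,(1)]{KR}).

\begin{coro}\label{all-rings}
With this meaning of Condition~(i), Theorem~\ref{main} holds over every commutative ring~$K$.
\end{coro}

\begin{proof}
A proper system or a matrix over~$KF$ has finitely many coefficients, so it can be lifted to a polynomial
ring~$K_0$ over~$\ZZ$ in finitely many variables. This ring is an excellent normal domain.

If $f-1$ is a component of the solution of a proper system, apply Theorem~\ref{main} to the lifted
solution and map back to~$K$; this gives~(iii).
Conversely, let $f$ be the zeta function of a matrix over~$K_0F$. By Theorem~\ref{main} and Lemma~\ref{etale},
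there are $b_0,b_1,b_2\in K_0[t,X]$ and $y\in tK_0[[t]]$ such that $y=tb_0(y)$ and $f=(1+tb_1(y))/(1-tb_2(y))$.
Then $\xi=f-1$ satisfies $\xi=tb_1(y)+tb_2(y)(1+\xi)$. Together with the equation for~$y$, this is a proper
system, and it remains so over~$K$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{sequences}]
Put $f=\exp(\sum_kc_kt^k/k)$. Then $f=\prod_k(1-t^k)^{-b_k}$, where $kb_k=\sum_{j\mid k}\mu(k/j)\,c_j$,
so the congruences hold exactly when $f\in\ZZ[[t]]$.
If $f=P_a$, then $f$ is algebraic with integer coefficients, and $\sum_kc_kt^k=tf'/f$ is algebraic.
For the converse we use \cite[Th.~4.4]{KR}, which rests on \cite{An,Bo}: a series $f\in\ZZ[[t]]$ such that
$tf'/f$ is algebraic is itself algebraic. Theorem~\ref{main} then provides~$a$.
\end{proof}

\section{Examples}\label{sec-exa}

\subsection{One generator is not enough}\label{exa-rank1}

Let $n=1$ and $K=\QQ$. The ordinary determinant of $1-tM$ is a Laurent polynomial in~$X_1$ over~$\QQ[t]$,
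congruent to~$1$ modulo~$t$. Over the field of Puiseux series it factors as
\[
\delta\,\prod_i(1-y_iX_1^{-1})\prod_j(1-y_j'X_1),
\]
where the $y_i$ and $y'_j$ have positive valuation, and \eqref{log} gives $1/P_M=\delta$.
Up to sign, $\delta$ is the leading coefficient times a product of some of the roots, so it is integral
over~$\QQ[t]$. In particular $1-t$ is not a zeta function when $n=1$.
It is one when $n=2$, as \eqref{ihara} shows.

\subsection{A zeta function of degree ten}

Let $n=2$ and $m_x=1$ for the four letters. Formula~\eqref{def-psi} gives
\[
\psi(z_1,z_2)=\frac{1+z_1+z_2+2z_1z_2}{(1+z_1)^2(1+z_2)^2}.
\]
Modulo the squares of the variables, $\psi(z_1,z_2,z_3,z_4)$ equals $1-s_1+2s_2-6s_3+22s_4$, where the~$s_k$
are the elementary symmetric functions. Hence $N(\mm)$ is the coefficient of $z_1z_2z_3z_4$ in
\[
(1+z_1+z_2+2z_1z_2)(1+z_3+z_4+2z_3z_4)(1-s_1+2s_2-6s_3+22s_4),
\]
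namely $22-24+16-8+4=10$. So a matrix in which each of $X_1^{\pm1}$, $X_2^{\pm1}$ appears once has a zeta
function of degree at most~$10$. This degree is attained by $C+\diag(X_1,X_1^{-1},X_2,X_2^{-1})$ for
a suitable $C\in M_4(\ZZ)$.

\subsection{The $d\times d$-matrix of Kassel and Reutenauer}

Let $M_{ii}=a_i+a_i^{-1}$ and, for $i<j$, let $M_{ij}=b_{ij}$ and $M_{ji}=b_{ij}^{-1}$, where the $a_i$ and $b_{ij}$
are free generators. Let $u=t^2+\cdots$ be the solution of $u(1-du)=t^2$. It is shown in \cite[Sect.~5]{KR} that
\[
t\,\frac{P_M'}{P_M}=\frac{d(d+1)\,u}{1-(d+1)u},
\]
but a closed formula for~$P_M$ is given there only for $d=2$. For all $d\geq 2$ we have
\[
P_M=\frac{\bigl(1-(d+1)u\bigr)^{\binom d2}}{(1-du)^{\binom{d+1}2}} .
\]
This is also an instance of the Floquet formula of~\cite{BB}. To check it directly, note that the
logarithmic derivative of the right-hand side with respect to~$u$ is
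\[
\binom{d+1}2\,\frac{1-2du}{\bigl(1-(d+1)u\bigr)(1-du)},
\]
and that $t\,u'(t)=2u(1-du)/(1-2du)$.

\end{document}
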